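\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Classification of rupture solutions]
{Classification of rupture solutions to a biharmonic equation with negative
exponent under a sharp growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study positive solutions of $\Delta^2u=u^{-q}$, $q>3$, that are defined in
$\RR^3$ outside a finite nonempty set and tend to zero on that set. We classify
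all such solutions whose spherical mean is $o(r^2\log r)$ at infinity. They are
in one-to-one correspondence, through $u=P+o(|x|)$, with the functions
$P(x)=\frac12x\cdot Ax+b\cdot x+\ell|x|$ that are bounded below. The threshold
$r^2\log r$ is sharp. For $q=7$ and one rupture point, the case $P=0$ is the
recent rigidity theorem of Huang, Jiang and Zhou, which assumes $u=o(|x|)$. We
also determine the profile at an isolated rupture point without any curvature
assumption. For $q=7$ and one rupture point we show that, up to dilation,
exactly two solutions have nonnegative scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

In dimension three, the transformation law of the Paneitz operator
\cite{Branson,Paneitz} leads to equations with a negative exponent; see
\cite{XuYang}. The $Q$-curvature and the scalar curvature of
$g=u^{-4}|dx|^2$ are given by
\begin{equation}\label{eq:curvatures}
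\Delta^2u=-\tfrac12Q_g\,u^{-7},\qquad
R_g=8u^2\bigl(u\Delta u-2|\nabla u|^2\bigr).
\end{equation}
Metrics with $Q_g=-2$ whose conformal factor vanishes at finitely many points
thus correspond to the case $q=7$ of the problem
\begin{equation}\label{eq:main}
\begin{cases}
\Delta^2u=u^{-q},\quad u>0&\text{in }\Omega:=\RR^3\setminus\Lambda,\\
u(x)\longrightarrow0&\text{as }x\longrightarrow p\in\Lambda.
\end{cases}
\end{equation}
Throughout, $q>3$ and $\Lambda\subset\RR^3$ is finite and nonempty. A solution
$u\in C^4(\Omega)$ of \eqref{eq:main} is called a \emph{rupture solution}; it is
smooth by elliptic regularity. With $\alpha=4/(q+1)\in(0,1)$, the equation is
preserved by the dilations $u\mapsto\varrho^{-\alpha}u(\varrho\,\cdot)$, and for
$\Lambda=\{0\}$ it has the homogeneous solution
\[
u_*(x)=c_*|x|^\alpha,\qquad
c_*=\bigl[\alpha(1-\alpha^2)(2-\alpha)\bigr]^{-1/(q+1)}.
\]
When $q=7$, this is $(4/3)^{1/4}|x|^{1/2}$, and $g$ is a round cylinder.

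\medskip

McKenna and Reichel \cite[Section~6]{McKennaReichel} asked in which classes
this solution is unique. The strongest answer known to us is due to Huang, Jiang
and Zhou \cite{HJZ}, who treat $q=7$ and $\Lambda=\{0\}$. Their main theorem
states that $u=o(|x|)$ at infinity implies $u=u_*$. They also prove that
$R_g\geq0$ implies radial symmetry and $u\sim u_*$ at the origin, and they
construct solutions asymptotic at infinity to $\ell|x|$, $\ell>0$, and to
$x_1^2+x_2^2+\frac32x_3^2$. These examples show that $u_*$ is not the only
solution once linear growth is allowed. They raise the problem of finding all
the others.

\medskip

For entire solutions, the growth of radial solutions of $\Delta^2u=u^{-q}$ was
determined by Ng\^o, Nguyen and Phan \cite{NNP}. It is $r^2$ in $\RR^3$ and
$r^2\log r$ in $\RR^2$. The equation with the opposite sign was studied in
\cite{ChoiXu,HyderWei,McKennaReichel}, among other works. In dimensions
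$n\geq5$, the singular solutions of the equation of constant positive
$Q$-curvature in $\RR^n\setminus\{0\}$ form a family of Delaunay type
\cite{FrankKonig}; see \cite{AWY} for metrics with several punctures.

\medskip

Two obstacles stand in the way of a classification. The first is that the
difference $w$ of two solutions satisfies only $w\Delta^2w\leq0$, and no maximum
principle turns this into a pointwise bound. The second is that a solution of
superlinear growth may remain small in some directions, so that $u^{-q}$ need not
be integrable at infinity. We deal with the first by a weighted integral
inequality, and with the second by showing that $u$ is almost convex on suitable
large scales.

\medskip

We begin with a local result. It removes the curvature hypothesis from the
asymptotic statement of \cite[Theorem~1.1]{HJZ} and gives a rate. All asymptotic
relations in this paper are uniform in direction.

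\begin{thm}\label{thm:local}
Let $u\in C^4(B_1\setminus\{0\})$ be a positive solution of $\Delta^2u=u^{-q}$
with $u(x)\to0$ as $x\to0$. Then
\[
u(x)=c_*|x|^\alpha+O(|x|)\qquad\text{as }x\to0.
\]
If $q=7$, then $g=u^{-4}|dx|^2$ is complete at the origin and $R_g\to8/3$ there.
\end{thm}

To state the main result, let $\overline u(r)$ be the mean of $u$ over
$\partial B_r$, and let $\mathcal P$ be the set of functions
\begin{equation}\label{eq:profile}
P(x)=\tfrac12x\cdot Ax+b\cdot x+\ell|x|,\qquad
A=A^{\mathsf T}\in\RR^{3\times3},\quad b\in\RR^3,\quad\ell\in\RR,
\end{equation}
that are bounded below. This is a ten-dimensional convex cone. A function of the
form \eqref{eq:profile} belongs to it if and only if
\begin{equation}\label{eq:cone}
A\geq0\qquad\text{and}\qquad b\cdot z+\ell|z|\geq0\quad\text{for all }z\in\ker A.
\end{equation}
Necessity is clear. Conversely, if \eqref{eq:cone} holds and $x'$ is the
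component of $x$ orthogonal to $\ker A$, then $P(x)\geq c|x'|^2-C|x'|$ with
$c>0$.

\begin{thm}\label{thm:main}
Let $q>3$, and let $\Lambda\subset\RR^3$ be finite and nonempty.
\begin{enumerate}
\item[(i)] For each $P\in\mathcal P$, problem \eqref{eq:main} has exactly one
solution $u_P$ with $u_P=P+o(|x|)$ at infinity. It satisfies
$u_P=P+O(|x|^\alpha)$ at infinity.
\item[(ii)] If $u$ solves \eqref{eq:main} and
\begin{equation}\label{eq:growth}
\overline u(r)=o(r^2\log r)\qquad\text{as }r\to\infty,
\end{equation}
then $u=u_P$ for exactly one $P\in\mathcal P$.
\item[(iii)] For each $\eps>0$, problem \eqref{eq:main} has a solution with
\[
0<\lim_{r\to\infty}\frac{\overline u(r)}{r^2\log r}<\eps.
\]
\end{enumerate}
\end{thm}

For $q=7$ and $\Lambda=\{0\}$, the statement $u_0=u_*$ is
\cite[Theorem~1.2]{HJZ}, and the examples of \cite{HJZ} are particular members of
the family $u_P$. Part (i) includes profiles that vanish along a ray or a plane,
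such as $|x|+x_3$ and $x_1^2$. Part (ii) contains a gap theorem: the averaged
bound \eqref{eq:growth} improves itself to the pointwise bound $u=O(|x|^2)$. By
part (iii), this is false if $o$ is replaced by $O$ in \eqref{eq:growth}. We do
not classify the solutions that violate \eqref{eq:growth}.

\begin{remark}
The range of $q$ cannot be enlarged. If $0<q\leq3$, the equation has no positive
solution with $u=O(|x|)$ near infinity. Otherwise $y=r\overline u$ would satisfy
$0\leq y\leq Cr^2$ and $y^{(4)}\geq cr^{-2}$ for large $r$. This gives in turn
$y'''\uparrow0$, $y'''\leq-c/r$ and $y''\to-\infty$, which contradicts $y\geq0$.
\end{remark}

For the critical exponent, the case $P=0$ solves a singular $Q$-curvature
problem on the sphere, with no restriction on the position of the punctures.

\begin{cor}\label{cor:sphere}
Let $\Gamma\subset\Sp^3$ be a finite set with at least two points. There is
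exactly one positive $U\in C^\infty(\Sp^3\setminus\Gamma)$ that tends to zero on
$\Gamma$ and for which $U^{-4}g_{\Sp^3}$ has $Q$-curvature $-2$. This metric is
complete, and its scalar curvature tends to $8/3$ at each puncture.
\end{cor}

Our last theorem turns the symmetry statement of \cite[Theorem~1.1]{HJZ} into a
necessary and sufficient condition.

\begin{thm}\label{thm:curvature}
Let $q=7$ and $\Lambda=\{0\}$. A solution of \eqref{eq:main} satisfies $R_g\geq0$
if and only if $u=u_P$ with $P=\ell|x|$ for some $\ell\geq0$. In that case
$R_g>0$ everywhere. Up to dilation, there are exactly two such solutions.
\end{thm}

Two tools come from \cite{HJZ}: the coercive identity in Step~1 of
Lemma~\ref{lem:weighted}, and the convex functional in
Lemma~\ref{lem:variational}. The identity is used there to prove the case
$q=7$, $\Lambda=\{0\}$ of Lemma~\ref{lem:uniqueness}. We let its center vary and
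obtain a pointwise estimate, in the spirit of the weighted identities of
Mayboroda and Maz'ya \cite{MM}. Lemma~\ref{lem:ellipsoid} is modeled on the
ellipsoidal minimizers of interaction energies \cite{CarrilloShu,FMMRSV} and the
ellipsoidal solutions of the obstacle problem (see \cite{EFW}). The main new
argument is the proof of Proposition~\ref{prop:gap}. All of these results are
proved below.

\medskip

Section~\ref{sec:estimates} contains the pointwise estimate and the proof of
Theorem~\ref{thm:local}. In Section~\ref{sec:rigidity} we prove uniqueness and
analyze the behavior at infinity under \eqref{eq:growth}. The constructions of
Section~\ref{sec:variational} complete the proof of Theorem~\ref{thm:main}, and
Section~\ref{sec:curvature} is devoted to Theorem~\ref{thm:curvature}.

\section{A priori estimates and the rupture profile}\label{sec:estimates}

This section concerns functions $w$ for which $w\Delta^2w$ is bounded above. We
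prove an estimate on annuli, then a global weighted estimate, and finally apply
the latter to $u-u_*$. We write
\[
D_s=\{s/4<|x|<4s\},\qquad D_s'=\{s/2<|x|<2s\},
\]
\[
[w]_s^2=\int_{D_s'}\bigl(|\nabla^2w|^2+s^{-2}|\nabla w|^2+s^{-4}w^2\bigr)\,dx.
\]

Let $w$ be $C^4$ near the support of $\zeta\in C_c^\infty(\RR^3)$. We have the
pointwise identity
\[
\Delta(\zeta^2w)\,\Delta w=|\Delta(\zeta w)|^2
-(2\nabla\zeta\cdot\nabla w+w\Delta\zeta)^2+2|\nabla\zeta|^2w\Delta w.
\]
Integrating it, and integrating the last term by parts, gives
\begin{equation}\label{eq:localization}
\int|\Delta(\zeta w)|^2\leq\int\zeta^2w\Delta^2w
+C\int\bigl(|\nabla\zeta|^2|\nabla w|^2+|\nabla^2\zeta|^2w^2\bigr).
\end{equation}
Since $\|\nabla\psi\|_6\leq C\|\nabla^2\psi\|_2=C\|\Delta\psi\|_2$, Morrey's
inequality gives
\begin{equation}\label{eq:morrey}
|\psi(x)-\psi(y)|\leq C\|\Delta\psi\|_2\,|x-y|^{1/2},\qquad\psi\in C_c^2(\RR^3).
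\end{equation}

\begin{lem}\label{lem:caccioppoli}
If $w\in C^4(D_s)$ and $w\Delta^2w\leq f$, where $f\geq0$ is continuous, then
\[
s^{-1}\sup_{|x|=s}w^2\leq C[w]_s^2\leq C\int_{D_s}\bigl(s^{-4}w^2+f\bigr)\,dx.
\]
\end{lem}

\begin{proof}
By scaling we may take $s=1$. The first inequality is the embedding
$H^2\subset L^\infty$. For the second, choose $\eta\in C_c^\infty(D_1)$ with
$0\leq\eta\leq1$ and $\eta=1$ on $D_1'$, and set
\[
\zeta=\eta^2,\qquad X=\int|\Delta(\zeta w)|^2,\qquad
Y=\int\zeta|\nabla w|^2,\qquad M=\int_{D_1}w^2.
\]
By \eqref{eq:localization}, $X\leq\int_{D_1}f+C(Y+M)$. On the other hand,
\[
Y=-\int w\bigl(\Delta(\zeta w)-\nabla\zeta\cdot\nabla w-w\Delta\zeta\bigr)
\leq M^{1/2}\bigl(X^{1/2}+CY^{1/2}+CM^{1/2}\bigr).
\]
Thus $Y\leq\eps X+C_\eps M$ for every $\eps>0$, and
$X+Y\leq C(M+\int_{D_1}f)$. Since $X=\|\nabla^2(\zeta w)\|_2^2$, the lemma
follows.
\end{proof}

The next estimate serves as our substitute for the maximum principle.

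\begin{lem}\label{lem:weighted}
Let $w\in C^4(\RR^3\setminus\{0\})$ satisfy $w=o(1)$ at the origin and
$w=o(|x|)$ at infinity. If $w\Delta^2w\leq f$, where $f\geq0$ is continuous in
$\RR^3\setminus\{0\}$, then for all $s>0$,
\begin{equation}\label{eq:weighted}
\sup_{|x|=s}w^2\leq Cs^2\int_{\RR^3}\omega_sf\,dx,\qquad
\omega_s(x):=\frac{|x|}{(|x|+s)^2},
\end{equation}
with an absolute constant $C$.
\end{lem}

\begin{proof}
\emph{Step 1: compactly supported functions.}
We claim that every $\psi\in C_c^4(\RR^3\setminus\{0\})$ satisfies
\begin{equation}\label{eq:coercive}
\int\omega_s\psi\Delta^2\psi\,dx\geq12s^2\int\frac{\psi^2}{|x|(|x|+s)^6}\,dx.
\end{equation}
It suffices to treat $s=1$. In the coordinates $x=e^t\theta$ we have
$\Delta^2(e^{t/2}W)=e^{-7t/2}\mathcal LW$, where
\begin{equation}\label{eq:cylinder}
\mathcal L=\partial_t^4+\bigl(2\Delta_{\Sp^2}-\tfrac52\bigr)\partial_t^2
+\bigl(\Delta_{\Sp^2}+\tfrac34\bigr)^2.
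\end{equation}
Following \cite[Lemma~3.1]{HJZ}, put $h=\cosh(t/2)$, $T=\tanh(t/2)$ and
$\psi=e^{t/2}hZ$. From $h'=Th/2$ and $h''=h/4$ we get
\[
h^{-1}\mathcal L(hZ)=Z_{tttt}+2TZ_{ttt}+(2\Delta_{\Sp^2}-1)Z_{tt}
+2T(\Delta_{\Sp^2}-1)Z_t+\Delta_{\Sp^2}(\Delta_{\Sp^2}+2)Z.
\]
Multiply by $Z$ and integrate by parts. Since $h^{-2}=4\omega_1$, the result is
\begin{align*}
4\int\omega_1\psi\Delta^2\psi\,dx
=\int_{\RR\times\Sp^2}\Bigl[&Z_{tt}^2+2|\nabla_{\Sp^2}Z_t|^2+(1+3T')Z_t^2
+T'|\nabla_{\Sp^2}Z|^2\\
&+(\Delta_{\Sp^2}Z)^2-2|\nabla_{\Sp^2}Z|^2+(T'-T''')Z^2\Bigr]\,dt\,d\sigma.
\end{align*}
The first nonzero eigenvalue of $-\Delta_{\Sp^2}$ is $2$, so
$(\Delta_{\Sp^2}Z)^2-2|\nabla_{\Sp^2}Z|^2$ has nonnegative integral. Moreover,
$T'>0$ and $T'-T'''=\frac34h^{-4}$. The right-hand side is therefore at least
\[
\frac34\int h^{-4}Z^2\,dt\,d\sigma=48\int\frac{\psi^2}{|x|(|x|+1)^6}\,dx,
\]
which proves \eqref{eq:coercive}.

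\medskip
\emph{Step 2: truncation.}
We may assume that $\int\omega_sf<\infty$. Choose
$\chi\in C_c^\infty(\RR^3\setminus\{0\})$ with $0\leq\chi\leq1$, $\chi=1$ for
$\eps\leq|x|\leq R$, $\supp\nabla\chi\subset D_\eps'\cup D_R'$ and
$|\nabla^j\chi|\leq C|x|^{-j}$ for $j\leq4$. Apply \eqref{eq:coercive} to
$\chi w$.

The difference $\Delta^2(\chi w)-\chi\Delta^2w$ is a sum of products of
$\nabla^j\chi$ and $\nabla^{4-j}w$ with $1\leq j\leq4$. We integrate the terms
with $j=1$ by parts once and use $|\nabla\omega_s|\leq\omega_s/|x|$. This gives
\[
\int\omega_s\chi w\,\Delta^2(\chi w)
\leq\int\omega_sf+C\sum_{r\in\{\eps,R\}}\frac{r}{(r+s)^2}\,[w]_r^2.
\]
By Lemma~\ref{lem:caccioppoli}, each term of the sum is at most
\[
C(r+s)^{-2}\sup_{D_r}w^2+C\int_{D_r}\omega_sf,
\]
which tends to zero as $r\to0$ and as $r\to\infty$. Hence
$s^{-5}\int_{D_s}w^2\leq C\int\omega_sf$. Since $\omega_s\geq c/s$ on $D_s$, a
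second application of Lemma~\ref{lem:caccioppoli} gives \eqref{eq:weighted}.
\end{proof}

\begin{cor}\label{cor:PL}
Let $w$ be a $C^4$ function with $w\Delta^2w\leq0$.
\begin{enumerate}
\item[(a)] If $w$ is defined in a punctured neighborhood of $0$ and $w=o(1)$ as
$x\to0$, then $w=O(|x|)$ as $x\to0$.
\item[(b)] If $w$ is defined outside a ball and $w=o(|x|)$ at infinity, then
$w=O(1)$ at infinity.
\end{enumerate}
\end{cor}

\begin{proof}
Multiply $w$ by a cutoff that equals one near the end in question and vanishes
near the other end. The product satisfies the hypotheses of
Lemma~\ref{lem:weighted} with $f$ compactly supported in $\RR^3\setminus\{0\}$.
On $\supp f$ we have $s^2\omega_s\leq C\min\{s^2,1\}$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The function $w=u-u_*$ tends to zero at the origin, and
\[
w\Delta^2w=(u-u_*)(u^{-q}-u_*^{-q})\leq0.
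\]
Corollary~\ref{cor:PL}(a) gives $w=O(|x|)$. For $q=7$, the line element
$u^{-2}|dx|$ is then bounded below by $c|dx|/|x|$ near the origin, which proves
completeness. As $\varrho\to0$, the dilations $\varrho^{-1/2}u(\varrho\,\cdot)$
converge to $u_*$ uniformly on annuli, and hence in $C^2$ by interior estimates.
Therefore $R_g\to2c_*^4=8/3$.
\end{proof}

\section{Rigidity below the logarithmic threshold}\label{sec:rigidity}

We first show that a rupture solution is determined by its behavior at infinity
up to $o(|x|)$. We then identify this behavior under \eqref{eq:growth}.

\begin{lem}\label{lem:uniqueness}
If $u_1$ and $u_2$ solve \eqref{eq:main} and $u_1-u_2=o(|x|)$ at infinity, then
$u_1=u_2$.
\end{lem}

\begin{proof}
The difference $w=u_1-u_2$ satisfies $w\Delta^2w\leq0$. By
Corollary~\ref{cor:PL}, it is $O(|x-p|)$ near each $p\in\Lambda$ and bounded at
infinity. Let $\zeta\in C_c^\infty(\Omega)$ be a standard cutoff that equals one
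on $B_R\setminus\bigcup_pB_\eps(p)$ and has gradient supported in
$D_R'\cup\bigcup_p(p+D_\eps')$. By \eqref{eq:localization} and
Lemma~\ref{lem:caccioppoli},
\[
\|\Delta(\zeta w)\|_2^2\leq C(\eps+R^{-1}).
\]
Now use \eqref{eq:morrey} with $y\in\Lambda$, and let $\eps\to0$ and
$R\to\infty$. This gives $w=0$.
\end{proof}

Recall that $-|x|/(8\pi)$ is a fundamental solution of $\Delta^2$, and that
\begin{equation}\label{eq:projection}
|x|=\frac1{2\pi}\int_{\Sp^2}|\xi\cdot x|\,d\sigma(\xi).
\end{equation}
For a compactly supported signed measure $\tau$ of total mass zero, set
\[
\Psi_\tau(x)=-\frac1{8\pi}\int|x-y|\,d\tau(y).
\]
By \eqref{eq:projection} and
$|a-a'|=\int_\RR(\mathbf 1_{a\leq s}-\mathbf 1_{a'\leq s})^2\,ds$, we have the
classical formula
\[
\int\Psi_\tau\,d\tau=\frac1{8\pi^2}\int_{\Sp^2}\int_\RR
\tau(\{y:\xi\cdot y\leq s\})^2\,ds\,d\sigma(\xi)\geq0.
\]
The Cauchy--Schwarz inequality for this quadratic form, applied to $\tau$ and
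$\delta_x-\delta_0$, gives
\begin{equation}\label{eq:CS}
|\Psi_\tau(x)-\Psi_\tau(0)|^2\leq\frac{|x|}{4\pi}\int\Psi_\tau\,d\tau.
\end{equation}

Where $u$ is large, $u^{-q}$ is negligible. On large scales, $u$ therefore
resembles a solution of the obstacle problem for $\Delta^2$. The next lemma
provides convex solutions of that problem for comparison.

\begin{lem}\label{lem:ellipsoid}
Let $A$ be symmetric with $A\geq\lambda I$, $\lambda>0$. Let $M>0$ and
$|b|\leq M$. There is a nonnegative measure $\nu$ of mass $M$, supported in
$\overline{B_{2M/\lambda}}$, such that
\[
U(x)=\tfrac12x\cdot Ax+b\cdot x-\frac1{8\pi}\int|x-y|\,d\nu(y)
\]
is convex and attains its minimum at every point of $\supp\nu$.
\end{lem}

\begin{proof}
After a translation by $A^{-1}b$, whose length is at most $M/\lambda$, it
suffices to treat $b=0$ and to find $\nu$ supported in
$\overline{B_{M/\lambda}}$. For a symmetric matrix $\Sigma\geq0$, put
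$h(\xi)=(\xi\cdot\Sigma\xi)^{1/2}$ and
\[
F(\Sigma)=\tr(A\Sigma)-\frac M{8\pi^2}\int_{\Sp^2}h\,d\sigma
\geq\lambda\tr\Sigma-\frac M{2\pi}(\tr\Sigma)^{1/2}.
\]
The function $F$ is continuous and coercive, and $F(tI)<0$ for small $t>0$. Let
$\Sigma$ be a minimizer. Then $\Sigma\neq0$, so $h>0$ almost everywhere, and
$(\tr\Sigma)^{1/2}\leq M/(2\pi\lambda)$.

Compare $\Sigma$ with $\Sigma+t\,z\otimes z$ for $z\in\RR^3$, and let
$t\downarrow0$. Monotone convergence shows that $1/h\in L^1(\Sp^2)$ and
\[
\widetilde A:=A-\frac M{16\pi^2}\int_{\Sp^2}\frac{\xi\otimes\xi}{h(\xi)}\,d\sigma
\geq0.
\]
Differentiating $F(t\Sigma)$ at $t=1$ gives $\tr(\widetilde A\Sigma)=0$. Hence
$\Sigma^{1/2}\widetilde A\Sigma^{1/2}=0$.

Let $\nu$ be the image of $\frac M{4\pi}d\sigma$ under
$\theta\mapsto\Sigma^{1/2}\theta$. By Archimedes' theorem, $\xi\cdot y$ is
uniformly distributed on $[-h(\xi),h(\xi)]$ with respect to $\nu$. Thus, whenever
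$h=h(\xi)>0$,
\[
\int|s-\xi\cdot y|\,d\nu(y)=M\,\frac{s^2+h^2-(|s|-h)_+^2}{2h}.
\]
Together with \eqref{eq:projection}, this gives
\[
U(x)=U(0)+\tfrac12x\cdot\widetilde Ax
+\frac M{32\pi^2}\int_{\Sp^2}\frac{(|\xi\cdot x|-h(\xi))_+^2}{h(\xi)}\,d\sigma.
\]
The last two terms are convex and nonnegative. Both vanish at
$x=\Sigma^{1/2}\theta$ for every $\theta\in\Sp^2$.
\end{proof}

We can now prove the gap theorem. It involves only the behavior of $u$ near
infinity.

\begin{prop}\label{prop:gap}
Let $u$ be a positive solution of $\Delta^2u=u^{-q}$ outside a ball, and assume
\eqref{eq:growth}. Then $u^{-q}$ is integrable near infinity, and $u=P+o(|x|)$
for some $P\in\mathcal P$.
\end{prop}

\begin{proof}
After a dilation and multiplication by a cutoff, we have a nonnegative
$v\in C^4(\RR^3)$ that vanishes near the origin and equals $u$ for $|x|\geq1$.
Set $d\mu=u^{-q}\mathbf 1_{\{|y|\geq1\}}\,dy$. Constants in this proof may depend
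on $v$ and $q$.

\medskip
\emph{Step 1: a representation formula.}
Integrating $(r\overline v)^{(4)}=r\,\overline{\Delta^2v}$ gives
\[
\overline v(r)=\frac1{24\pi r}\int_{B_r}\frac{(r-|y|)^3}{|y|}\,\Delta^2v(y)\,dy.
\]
Hence, for $r\geq1$,
\[
\overline v(2r)\geq-Cr^2+\frac{r^2}{48\pi}\int_{B_r}\frac{d\mu}{|y|},
\]
and \eqref{eq:growth} implies $\int_{B_r}|y|^{-1}d\mu=o(\log r)$. Summing over
dyadic shells outside $B_r$, we obtain
\begin{equation}\label{eq:mass}
\int\min\bigl\{|y|^{-1},r|y|^{-2}\bigr\}\,d\mu=o(\log r).
\end{equation}
Define $m_k=\int\min\{2^{-k},2^k|y|^{-2}\}\,d\mu$. Then
\begin{equation}\label{eq:mk}
\mu(B_{2^k})\leq2^km_k,\qquad
\int_{|y|\geq2^k}\frac{d\mu}{|y|^2}\leq2^{-k}m_k,\qquad
\sum_{k=1}^nm_k=o(n).
\end{equation}
The last relation holds because the sum is at most a constant times the integral
in \eqref{eq:mass} with $r=2^n$.

Write $\hat y=y/|y|$ and $\Pi_y=I-\hat y\otimes\hat y$. The Taylor remainders of
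$x\mapsto|x-y|$ at $x=0$ are
\[
K_1(x,y)=|x-y|-|y|+x\cdot\hat y,\qquad
K_2(x,y)=K_1(x,y)-\frac{x\cdot\Pi_yx}{2|y|}.
\]
Treating $|y|\geq2|x|$ and $|y|<2|x|$ separately, we find
\[
0\leq K_1\leq2|x|,\qquad
|K_2|\leq C|x|^2\min\bigl\{|y|^{-1},|x||y|^{-2}\bigr\}.
\]
The function
\[
H(x)=v(x)+\frac1{8\pi}\int K_2(x,y)\,d\mu(y)
+\frac1{8\pi}\int_{B_1}|x-y|\,\Delta^2v(y)\,dy
\]
is biharmonic in $\RR^3$. By $v\geq0$, \eqref{eq:growth} and \eqref{eq:mass}, it
satisfies $\int_{B_r}|H|=o(r^6)$. Interior estimates then give $\nabla^3H=0$. So
there are $A_0$, $b_0$ and $\ell_0$ such that, uniformly in $\RR^3$,
\begin{equation}\label{eq:rep}
v(x)=\tfrac12x\cdot A_0x+b_0\cdot x+\ell_0|x|
-\frac1{8\pi}\int K_2(x,y)\,d\mu(y)+O(1).
\end{equation}
The symmetric matrices
\[
A_k=A_0+\frac1{8\pi}\int_{B_{2^k}}\frac{\Pi_y}{|y|}\,d\mu(y)
\]
are nondecreasing in $k$. By \eqref{eq:mk} and \eqref{eq:rep}, uniformly in $x$
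and $k\geq1$,
\begin{equation}\label{eq:repk}
v(x)=\tfrac12x\cdot A_kx-\frac1{8\pi}\int_{B_{2^k}}K_1(x,y)\,d\mu(y)
+O\bigl(1+|x|+2^{-k}m_k|x|^3\bigr).
\end{equation}
In Steps 2 and 3 we prove that $\mu$ is finite.

\medskip
\emph{Step 2: the degenerate case.}
Suppose that no $A_k$ is positive definite. The sets
$\{\theta\in\Sp^2:\theta\cdot A_k\theta\leq0\}$ are nonempty, compact and nested,
so they have a common point $\theta$. Add \eqref{eq:repk} at $x=\pm t\theta$, use
$v\geq0$, and let $k\to\infty$. We get
\[
\int\bigl(|t\theta-y|+|t\theta+y|-2|y|\bigr)\,d\mu(y)\leq C(1+t),\qquad t>0.
\]
The integrand is nonnegative, and it is at least $t$ on $B_{t/2}$. Thus
$\mu(B_{t/2})\leq C$ for $t\geq1$, and $\mu$ is finite.

\medskip
\emph{Step 3: the nondegenerate case.}
Suppose that $A_k\geq\lambda I$ for some $\lambda>0$ and all large $k$. For
$k\geq1$, let $S_k=\{2^{k-1}\leq|x|<2^k\}$. By \eqref{eq:mk} and
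\eqref{eq:repk},
\[
u(x)\geq\bigl(\tfrac\lambda2-Cm_k\bigr)|x|^2-C|x|
\qquad\text{on }S_k,\text{ for large }k.
\]
So there are $c_0>0$ and $k_*\geq1$ such that, for $k\geq k_*$, we have
$A_k\geq\lambda I$, $\lambda2^{k-1}\geq4$, and
\begin{equation}\label{eq:trigger}
u(x)\leq\tfrac\lambda4|x|^2\ \text{ for some }x\in S_k
\quad\Longrightarrow\quad m_k\geq c_0.
\end{equation}

Call $k$ \emph{active} if $u(x)\leq|x|$ for some $x\in S_k$. Active indices
$k\geq k_*$ satisfy $m_k\geq c_0$. The union of the inactive shells has
$\mu$-measure at most $\int_{|y|\geq1}|y|^{-q}\,dy$, which is finite because
$q>3$. It therefore suffices to show that only finitely many indices are active.
Assume the contrary. We will show that an active index followed by a long run of
inactive ones is preceded by a comparably long run on which $m_j\geq c_0$, and
that this is incompatible with \eqref{eq:mk}.

\smallskip
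\emph{(a) Choice of scales.}
Let $0<\eps<\min\{1,c_0/9\}$, to be fixed in part (c). The constants $C$ below do
not depend on $\eps$ or on the indices chosen. Let $k_0\geq2k_*$ be a large
active index, and let $n$ minimize
\[
\Theta(j)=m_1+\dots+m_j-\eps j,\qquad0\leq j\leq2k_0.
\]
If $k_0$ is large enough in terms of $\eps$, then \eqref{eq:mk} gives
$\Theta(2k_0)<-\eps k_0\leq\Theta(j)$ for all $j\leq k_0$. Hence $n>k_0$. By
minimality,
\begin{equation}\label{eq:good}
m_i+\dots+m_n\leq\eps(n-i+1),\qquad1\leq i\leq n.
\end{equation}
Let $k\in[k_0,n]$ be the largest active index not exceeding $n$, and set
\[
N=n-k+1,\qquad L=2^k,\qquad M=\mu(B_L).
\]
We have $n\leq2k$, and \eqref{eq:good} gives $c_0\leq m_k\leq\eps N$ and
$m_n\leq\eps$. Consequently,
\begin{equation}\label{eq:sizes}
c_0/\eps\leq N\leq k+1,\qquad 2^N\leq2L,\qquad m_n\leq1,\qquad M\leq LN.
\end{equation}

\smallskip
\emph{(b) Approximate convexity in $B_L$.}
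Use \eqref{eq:repk} with index $n$. The shells $S_{k+1},\dots,S_n$ are inactive,
so they contribute $O(|x|)$ to the integral. Hence
\[
v(x)=\tfrac12x\cdot A_nx+b\cdot x+\gamma
-\frac1{8\pi}\int_{B_L}|x-y|\,d\mu(y)+\mathcal R(x),
\]
where $\gamma$ is a constant, $b=-\frac1{8\pi}\int_{B_L}\hat y\,d\mu$, and
\[
|\mathcal R(x)|\leq C\bigl(1+|x|+2^{-N}L^{-1}|x|^3\bigr).
\]
Let $\nu$ and $U$ be given by Lemma~\ref{lem:ellipsoid} for $A_n$, $b$ and $M$.
The measure $\tau=\mu|_{B_L}-\nu$ has total mass zero and is supported in
$B_{CLN}$, and
\[
v=U+\gamma+\Psi_\tau+\mathcal R.
\]
By \eqref{eq:sizes}, we have $|\mathcal R|\leq CL^2N^32^{-N}$ on
$B_L\cup\supp\nu$.

Since $U$ is minimal on $\supp\nu$, we have $\int(U+\gamma)\,d\tau\geq0$. Also
$\int v\,d\nu\geq0$, and H\"older's inequality gives
\[
\int_{B_L}v\,d\mu=\int_{B_L\setminus B_1}u^{1-q}\,dy
\leq M^{1-1/q}|B_L|^{1/q}\leq CNL^2.
\]
It follows that
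\[
\int\Psi_\tau\,d\tau\leq CNL^2+CML^2N^32^{-N}\leq CL^3N^42^{-N}.
\]
By \eqref{eq:CS}, the convex function $\widetilde U=U+\gamma+\Psi_\tau(0)$
satisfies
\begin{equation}\label{eq:almostconvex}
|v-\widetilde U|\leq CL^2N^22^{-N/2}\qquad\text{in }B_L.
\end{equation}

\smallskip
\emph{(c) The contradiction.}
Since $k$ is active, there is $z\in S_k$ with $v(z)\leq L\leq2L^22^{-N}$. We also
have $v(0)=0$. By \eqref{eq:almostconvex} and the convexity of $\widetilde U$,
\[
v(tz)\leq CL^2N^22^{-N/2},\qquad0\leq t\leq1.
\]
Let $i$ be an integer with $0\leq i\leq N/8$. By \eqref{eq:sizes},
$k-i\geq k/2\geq k_*$. The point $x=2^{-i}z$ lies in $S_{k-i}$, and
$|x|^2\geq\frac14L^22^{-N/4}$. Hence
\[
u(x)\leq CN^22^{-N/4}|x|^2.
\]
Now fix $\eps$ so small that $CN^22^{-N/4}\leq\lambda/4$ for all
$N\geq c_0/\eps$. Then \eqref{eq:trigger} gives $m_{k-i}\geq c_0$ for all these
$i$. By \eqref{eq:good},
\[
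\frac{c_0N}8\leq\sum_{j=k-\lfloor N/8\rfloor}^nm_j\leq\frac{9\eps N}8,
\]
contrary to $\eps<c_0/9$. So $\mu$ is finite in this case too.

\medskip
\emph{Step 4: the profile.}
Since $\mu$ is finite, $A=\lim A_k$ exists. In \eqref{eq:rep} we may replace
$A_0$ and $K_2$ by $A$ and $K_1$. Moreover,
\[
0\leq|x|+x\cdot\hat y-K_1(x,y)=|x|+|y|-|x-y|\leq2\min\{|x|,|y|\}.
\]
By dominated convergence,
\[
\int K_1(x,y)\,d\mu(y)=\mu(\RR^3)|x|+x\cdot\int\hat y\,d\mu+o(|x|).
\]
Thus $u=P+o(|x|)$ with $P$ of the form \eqref{eq:profile}. Positivity of $u$
along rays gives \eqref{eq:cone}, so $P\in\mathcal P$.
\end{proof}

\section{Variational constructions and sharpness of the growth condition}
\label{sec:variational}

We first correct a reference function by minimizing the functional of
\cite[Section~4]{HJZ}. The positivity argument given there uses $q\geq7$, and we
replace it by one that works for all $q>3$. To reach degenerate profiles, we then
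truncate the error of the reference function and pass to the limit with the help
of Lemma~\ref{lem:weighted}.

Two elementary facts will be used twice.
\begin{enumerate}
\item[(F1)] If $w$ is locally bounded and $\Delta^2w$ is a signed Radon measure,
then $w$ is locally Lipschitz. The Lipschitz constants depend only on local
bounds for $|w|$ and for the total variation of $\Delta^2w$.
\item[(F2)] If $u\geq0$ is locally Lipschitz and $u^{-q}$ is locally integrable,
then $u>0$.
\end{enumerate}
For (F1), write $w$ locally as a potential with the Lipschitz kernel
$-|x|/(8\pi)$ plus a bounded biharmonic function. For (F2), note that
$|x|^{-q}$ is not integrable near $0$.

\begin{lem}\label{lem:variational}
Let $\phi\in C^\infty(\Omega)$ be positive, and let $f\in C_c^\infty(\Omega)$.
There is $w\in C^\infty(\Omega)$ such that $\phi+w>0$ and
\begin{equation}\label{eq:EL}
\Delta^2w=(\phi+w)^{-q}-\phi^{-q}-f\qquad\text{in }\Omega,
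\end{equation}
with $w=O(|x-p|)$ near each $p\in\Lambda$ and $w=O(1)$ at infinity.
\end{lem}

\begin{proof}
Let $\mathcal H$ be the completion of $C_c^\infty(\Omega)$ in the norm
$\|\Delta\psi\|_2$. By \eqref{eq:morrey}, its elements are continuous functions
with $\Delta w\in L^2$ and
\begin{equation}\label{eq:H}
|w(x)|\leq C\|\Delta w\|_2\operatorname{dist}(x,\Lambda)^{1/2}.
\end{equation}
Put $\Phi(t)=t^{1-q}/(q-1)$ for $t>0$ and $\Phi(t)=+\infty$ for $t\leq0$. Define
\[
\mathcal J(w)=\frac12\int_\Omega|\Delta w|^2
+\int_\Omega\bigl[\Phi(\phi+w)-\Phi(\phi)+\phi^{-q}w\bigr]+\int_\Omega fw.
\]
The bracket is nonnegative because $\Phi$ is convex. By \eqref{eq:H},
$\mathcal J$ is coercive, and weak convergence in $\mathcal H$ implies pointwise
convergence. Fatou's lemma shows that $\mathcal J$ is weakly lower
semicontinuous. It therefore has a minimizer $w$, and
$\mathcal J(w)\leq\mathcal J(0)=0$. In particular, $u=\phi+w$ is nonnegative and
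$\Phi(u)\in L^1_{\mathrm{loc}}(\Omega)$.

Let $0\leq\eta\in C_c^\infty(\Omega)$. As $t\downarrow0$, the quotient
$(\Phi(u)-\Phi(u+t\eta))/t$ increases almost everywhere to $u^{-q}\eta$. So
$\mathcal J(w+t\eta)\geq\mathcal J(w)$ implies
\[
\int u^{-q}\eta\leq\int\Delta w\,\Delta\eta+\int(\phi^{-q}+f)\eta.
\]
Hence $u^{-q}\in L^1_{\mathrm{loc}}(\Omega)$, and $\Delta^2w+\phi^{-q}+f$ is a
nonnegative distribution, that is, a Radon measure. By (F1) and (F2), $u>0$ in
$\Omega$. Variations of either sign are now admissible and give \eqref{eq:EL}.
Elliptic regularity shows that $w$ is smooth. Finally, $w\Delta^2w\leq0$ outside
$\supp f$, so \eqref{eq:H} and Corollary~\ref{cor:PL} give the stated bounds.
\end{proof}

As a consequence, any solution defined near infinity can be combined with any
rupture set.

\begin{cor}\label{cor:grafting}
Let $U$ be a positive solution of $\Delta^2U=U^{-q}$ outside a ball. Then
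\eqref{eq:main} has a solution with $u=U+O(1)$ at infinity.
\end{cor}

\begin{proof}
Choose a positive $\phi\in C^\infty(\Omega)$ that equals $u_*(\cdot-p)$ near each
$p\in\Lambda$ and equals $U$ near infinity. Apply Lemma~\ref{lem:variational}
with $f=\Delta^2\phi-\phi^{-q}\in C_c^\infty(\Omega)$, and set $u=\phi+w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Uniqueness is Lemma~\ref{lem:uniqueness}. By Corollary~\ref{cor:grafting}, it
suffices to prove existence for $\Lambda=\{0\}$. Choose
$\eta\in C_c^\infty(B_2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_1$, and set
\[
\phi=u_*+(1-\eta)(P-\inf P)\geq u_*,\qquad f=\Delta^2\phi-\phi^{-q}.
\]
Then $f=0$ in $B_1\setminus\{0\}$. Since $P$ is biharmonic away from the origin,
$f=u_*^{-q}-\phi^{-q}\in[0,u_*^{-q}]$ outside $B_2$. Thus
$|f|\leq C|x|^{\alpha-4}$ everywhere.

Let $w_j$ be given by Lemma~\ref{lem:variational} for $\phi$ and
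$f_j=\eta(\cdot/j)f$. Since $0<\alpha<1$, the number
$N_j=\sup|x|^{-\alpha}|w_j|$ is finite. By \eqref{eq:EL},
\[
w_j\Delta^2w_j\leq|f||w_j|\leq CN_j|x|^{2\alpha-4}.
\]
Lemma~\ref{lem:weighted} gives
\[
\sup_{|x|=s}w_j^2\leq CN_js^2\int_0^\infty\frac{r^{2\alpha-1}}{(r+s)^2}\,dr
=C'N_js^{2\alpha},\qquad s>0.
\]
So $N_j^2\leq C'N_j$, and $N_j$ is bounded independently of $j$.

The functions $u_j=\phi+w_j$ solve $\Delta^2u_j=u_j^{-q}$ in $B_j\setminus\{0\}$
and are locally uniformly bounded. Testing the equation with cutoffs bounds
$u_j^{-q}$ in $L^1_{\mathrm{loc}}(\Omega)$. By (F1), a subsequence converges
locally uniformly to a locally Lipschitz function $u\geq0$. By Fatou's lemma and
(F2), $u>0$. Hence $u_j^{-q}\to u^{-q}$ locally uniformly, and $u$ is a smooth
solution in $\Omega$. The bound $|u-\phi|\leq C|x|^\alpha$ shows that $u\to0$ at
the origin and that $u=P+O(|x|^\alpha)$ at infinity.

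\medskip
(ii) Proposition~\ref{prop:gap} gives $u=P+o(|x|)$ with $P\in\mathcal P$, so
$u=u_P$ by (i). The profile is unique, because a function of the form
\eqref{eq:profile} that is $o(|x|)$ vanishes identically.

\medskip
(iii) We use the planar solutions described in \cite[Theorem~2(d)]{NNP}. Let
$U(\rho)$ be the radial solution of $\Delta^2U=U^{-q}$ in $\RR^2$ with
$U(0)=a>0$ and $\Delta U(0)=4$. Since
$\rho(\Delta U)'=\int_0^\rho tU^{-q}\,dt>0$, we have $U\geq a+\rho^2$. So $U$
exists for all $\rho$, and
\[
0<\kappa:=\int_0^\infty tU^{-q}\,dt\leq\frac{a^{1-q}}{2(q-1)}.
\]
Integration gives $\Delta U\sim\kappa\log\rho$ and
$U\sim\frac\kappa4\rho^2\log\rho$ as $\rho\to\infty$. Regard $U$ as a solution in
$\RR^3$ that does not depend on $x_3$, and apply Corollary~\ref{cor:grafting}.
The resulting rupture solution satisfies
$\overline u(r)\sim\frac\kappa6r^2\log r$. It remains to take $a$ large.
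\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
Project stereographically from a point of $\Gamma$, and let $\Lambda$ be the
image of the remaining points. The metric becomes $u^{-4}|dx|^2$ with
$u=U\sqrt{(1+|x|^2)/2}$. The conditions on $U$ say exactly that $u$ solves
\eqref{eq:main} with $q=7$ and that $u=o(|x|)$. Existence and uniqueness follow
from Theorem~\ref{thm:main}(i) with $P=0$. The pole can be chosen to differ from
any given puncture, so Theorem~\ref{thm:local} applies at each puncture.
\end{proof}

\section{Solutions with nonnegative scalar curvature}\label{sec:curvature}

Here $q=7$ and $\Lambda=\{0\}$, so that $c_*^8=16/9$. The necessity in
Theorem~\ref{thm:curvature} follows quickly from the classification. The
sufficiency requires an analysis of the radial equation.

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
\emph{Step 1: necessity.}
By \eqref{eq:curvatures}, $R_g\geq0$ means that $1/u$ is superharmonic. Let
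$a=\min_{|x|=1}1/u$. As in \cite[Lemma~2.2]{HJZ}, we compare $1/u$ with
$a(|x|^{-1}-R^{-1})$ on $1<|x|<R$ and let $R\to\infty$. This gives $u\leq|x|/a$
for $|x|\geq1$. By Theorem~\ref{thm:main}, $u=u_P$ with $P=b\cdot x+\ell|x|$ and
$|b|\leq\ell$.

As $R\to\infty$, the superharmonic functions $R/u(Rx)$ converge to $1/P$ locally
uniformly in $\{P>0\}$. So $P\Delta P\geq2|\nabla P|^2$ there. If $b\neq0$, then
at $x=b/|b|$ we have
\[
P\Delta P-2|\nabla P|^2=-2|b|(\ell+|b|)<0.
\]
Hence $b=0$.

\medskip
\emph{Step 2: the radial equation.}
Now let $u=u_P$ with $P=\ell|x|$. If $\ell=0$, then $u=u_*$ and $R_g=8/3$. Assume
that $\ell>0$. By uniqueness, $u$ is radial, and the solutions with different
$\ell>0$ are dilations of one another. By \eqref{eq:cylinder}, the function
$V(t)=e^{-t/2}u(e^t)$ solves
\[
V^{(4)}-\tfrac52V''+\tfrac9{16}V=V^{-7}.
\]
Theorems~\ref{thm:local} and~\ref{thm:main} show that $V\to c_*$ at $-\infty$ and
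that $V-\ell e^{t/2}$ is bounded on $\RR$. In particular, $\inf V>0$. Interior
estimates bound the first four derivatives of $V-\ell e^{t/2}$. By interpolation,
$V'$, $V''$ and $V'''$ tend to zero at $-\infty$. Evaluating the first integral
of the equation there, we find
\begin{equation}\label{eq:hamiltonian}
V'V'''-\tfrac12(V'')^2-\tfrac54(V')^2+\tfrac9{32}V^2+\tfrac16V^{-6}
\equiv E:=\tfrac23c_*^{-6}.
\end{equation}
The function $\varphi=V/4-V''$ is bounded and solves
$-\varphi''+\frac94\varphi=V^{-7}$. Hence
$\varphi=\frac13e^{-3|\cdot|/2}*V^{-7}$. So $\varphi>0$, and $\varphi\to0$ at
$+\infty$.

We claim that
\begin{equation}\label{eq:Vlower}
V^{-6}<2c_*^{-6}\qquad\text{on }\RR.
\end{equation}
This is clear if $V\geq c_*$. Otherwise $V$ attains its minimum at some point,
where $V'=0$ and $0\leq V''<V/4$. There \eqref{eq:hamiltonian} gives
$E>\frac14V^2+\frac16V^{-6}$. In terms of $z=(c_*/V)^6$, this reads
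$8z^{-1/3}+3z<12$. The left-hand side is increasing for $z\geq2$ and exceeds $12$
at $z=2$, since $2^{1/3}<4/3$. Thus $z<2$ at the minimum point, which proves
\eqref{eq:Vlower}.

\medskip
\emph{Step 3: the sign of the curvature.}
By \eqref{eq:curvatures}, $R_g=8V^2S$, where
\[
S=VV''-2(V')^2+\tfrac14V^2=\tfrac12V^2-2(V')^2-V\varphi.
\]
Differentiation gives
\[
S'=3V'\varphi-V\varphi',\qquad
S''=2V'\varphi'-\tfrac32V\varphi-3\varphi^2+V^{-6}.
\]
In terms of $S$ and $\varphi$, the identity \eqref{eq:hamiltonian} becomes
\begin{equation}\label{eq:E}
E=\tfrac12S+\tfrac34V\varphi-V'\varphi'-\tfrac12\varphi^2+\tfrac16V^{-6}.
\end{equation}
Eliminating $V'\varphi'$, we obtain
\begin{equation}\label{eq:S}
S''=S-4\varphi^2+\tfrac43V^{-6}-2E.
\end{equation}
The bounds in Step~2 give $S=O(1+e^{t/2})$, so \eqref{eq:S} implies
\[
S=\tfrac12e^{-|\cdot|}*\bigl(2E+4\varphi^2-\tfrac43V^{-6}\bigr).
\]
Hence $S\to2E>0$ at $+\infty$. Also $S\to c_*^2/4>0$ at $-\infty$.

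If $S$ is not positive, it therefore has a minimum point, at which $S\leq0$,
$S'=0$ and $S''\geq0$. At this point,
\[
V'\varphi'=\frac{3\varphi(V')^2}V
=\tfrac34V\varphi-\tfrac32\varphi^2-\frac{3\varphi S}{2V},
\]
and \eqref{eq:E} gives
\[
E=\varphi^2+\tfrac16V^{-6}+\frac S2\Bigl(1+\frac{3\varphi}V\Bigr)
\leq\varphi^2+\tfrac16V^{-6}.
\]
Inserting this into \eqref{eq:S} and using \eqref{eq:Vlower}, we arrive at
\[
0\leq S''\leq2V^{-6}-6E=2\bigl(V^{-6}-2c_*^{-6}\bigr)<0.
\]
This contradiction shows that $R_g>0$.
\end{proof}

\end{document}
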